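\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}[1]{\left\langle {#1} \right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pl}{\mathfrak{P}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\done}{\hfill$\square$}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Plancherel Partitions and Gaussian Matrices:\\ a Short Proof at the Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
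We give a short proof of Okounkov's theorem that the longest rows of a
Plancherel random partition of $n$ and the largest eigenvalues of a Gaussian
Hermitian matrix have the same scaling limit, both for mixed moments of
Laplace transforms and in joint distribution. One lemma about finite
determinants expresses the moments on both sides, for each fixed $n$, through
integrals of elementary functions over a torus. Dominated convergence then
gives the same Gaussian integral in both cases.
\end{abstract}

\section{Introduction}

\subsection{Plancherel measures}

Let $\dim\la$ be the dimension of the irreducible representation of the
symmetric group $S(n)$ indexed by a partition $\la$ of $n$. The weights
$$
\Pl_n(\la)=\frac{(\dim\la)^2}{n!}\,,\quad |\la|=n\,,
$$
add up to $1$ and form the Plancherel measure. It is the law of the
Robinson--Schensted shape of a uniform random permutation. All we need to know
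about it is the formula of Frobenius \cite[(4.11)]{FH}: if $\la$ has at most
$N$ nonzero parts, then
\begin{equation}\label{frob}
\frac{\dim\la}{|\la|!}=\frac{\Delta(u_1,\dots,u_N)}{u_1!\cdots u_N!}\,,
\quad u_i=\la_i+N-i\,,
\end{equation}
where $\Delta(u)=\prod_{i<j}(u_i-u_j)$.

\subsection{The Baik--Deift--Johansson conjecture}

Let $H$ be a random Hermitian $n\times n$ matrix with density proportional to
$\exp(-\frac12\tr H^2)$, and let $E_1\ge\dots\ge E_n$ be its eigenvalues.
All we need to know about them is that, taken in random order, they have
density proportional to
\begin{equation}\label{gue}
\Delta(E)^2\prod_{i=1}^n e^{-E_i^2/2}\,,
\end{equation}
see \cite[Theorem 2.5.2]{AGZ}. With $\la$ distributed according to $\Pl_n$, put
$$
x_i=n^{1/3}\left(\frac{\la_i}{2n^{1/2}}-1\right)\,,\quad
y_i=n^{2/3}\left(\frac{E_i}{2n^{1/2}}-1\right)\,.
$$
Baik, Deift, and Johansson showed that $x_1$ and $x_2$ have the same limit
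laws as $y_1$ and $y_2$, respectively \cite{BDJ1,BDJ2}. They conjectured that
the two sequences have the same joint limit law.

\subsection{Main result}

Angle brackets will stand for expectations. For $\xi>0$, let
$$
\hx(\xi)=\sum_{i=1}^n e^{\xi x_i}\,,\quad
\hy(\xi)=\sum_{i=1}^n e^{\xi y_i}\,.
$$
Every empty row of $\la$ contributes $e^{-\xi n^{1/3}}$ to $\hx(\xi)$, so the
sum has to be cut off somewhere. Omitting the empty rows altogether changes
it by at most $n\,e^{-\xi n^{1/3}}$, which has no effect on what follows.
We reprove the following two theorems of Okounkov \cite{O1}.

\begin{thm}\label{t1}
For all $s\ge1$ and $\xi_1,\dots,\xi_s>0$, the two limits below exist, are
finite, and are equal:
$$
\lim_{n\to\infty}\big\langle\,\hx(\xi_1)\cdots\hx(\xi_s)\,\big\rangle=
\lim_{n\to\infty}\big\langle\,\hy(\xi_1)\cdots\hy(\xi_s)\,\big\rangle\,.
$$
\end{thm}

\begin{thm}\label{t2}
For every $k$, the vectors $(x_1,\dots,x_k)$ and $(y_1,\dots,y_k)$ converge in
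distribution, as $n\to\infty$, to one and the same random vector in $\R^k$.
\end{thm}

The limit in Theorem \ref{t1} is given explicitly in \eqref{value}. No
asymptotic result about either model is assumed.

\subsection{Gaussian weight vs.\ Poisson weight}

Both \eqref{gue} and the square of \eqref{frob} contain the factor $\Delta^2$.
Lemma \ref{l1} computes exponential moments for $\Delta^2$ times a product of
Gaussian or Poisson weights. The Gaussian case is the matrix $H$. In the
Poisson case, the parameter of the weight enters the answer only through one
exponential, so the contribution of partitions of a given size $n$ can be read
off exactly. This produces a formula for $\Pl_n$ itself, Proposition \ref{p2}.

In the two resulting formulas the integrands have the same pointwise limit and
the same Gaussian majorant. Checking this takes a Taylor expansion to third
order and the triangle inequality.

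\subsection{Earlier proofs}

The proof in \cite{O1} compares maps on surfaces with branched coverings of the
sphere; a variant of it was developed by Jeong and Sodin \cite{JS}. The
standard proof of Theorem \ref{t2} is due to Borodin, Okounkov, and Olshanski
\cite{BOO} and to Johansson \cite{J}, and is explained in \cite{O3,Ro}. It has
four parts: a determinantal formula for the poissonized Plancherel measure;
convergence of its Bessel kernel to the Airy kernel, by steepest descent and
tail estimates; a depoissonization lemma; and the corresponding asymptotics of
the Hermite kernel \cite{TW1}. The exponential moments in Theorem \ref{t1}
require further uniform estimates.

The present argument uses no correlation kernel, no asymptotics of special
functions, no deformation of contours, and no depoissonization estimate. It
also treats the two models at once.

\subsection{Historic remarks}

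Several of our ingredients are borrowed. Reaching the edge through Laplace
transforms is the strategy of Soshnikov \cite{So} and of \cite{O1}, and our
passage from Theorem \ref{t1} to Theorem \ref{t2} is a version of theirs.
The Poisson-weight (Charlier) ensemble and its degeneration to the Plancherel
measure are Johansson's \cite[Section 3.1]{J}, and his paper is the closest to
ours. The use of the Andr\'eief identity in Lemma \ref{l1} is standard, see
\cite{TW2}.

Exact formulas for exponential moments are known in other forms. Br\'ezin and
Hikami \cite{BH} have contour integrals for Gaussian matrices, and Okounkov and
Pandharipande \cite{OP} compute Plancherel averages in the infinite wedge space.
Ahn \cite{A} applies steepest descent to such formulas to treat sums of
matrices and tensor products of representations in parallel. Our limit
\eqref{R} is Okounkov's expression \cite{O2} for the Laplace transforms of the
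Airy correlation functions, a fact we do not use. What this note contributes is
the form \eqref{exact} of the formula at fixed $n$, its direct derivation, and
the observation that in this form dominated convergence suffices.

\section{Random matrices}

\subsection{Exponential moments}

\subsubsection{}

For a finite or infinite sequence $u=(u_i)$ and $t=(t_1,\dots,t_s)$, write
$$
S(u;t)=\sum_{i_1,\dots,i_s\ \text{distinct}}
\exp\left(t_1u_{i_1}+\dots+t_su_{i_s}\right)\,,\quad
\hu(\xi)=\sum_i e^{\xi u_i}\,.
$$
Let $\Pi_s$ be the set of partitions of $\{1,\dots,s\}$ into blocks. For
$\al\in\Pi_s$, let $\xi_\al$ list the sums of the $\xi_r$ over the blocks of
$\al$. Sorting the terms of a product by which indices coincide, we get
\begin{equation}\label{blocks}
\hu(\xi_1)\cdots\hu(\xi_s)=\sum_{\al\in\Pi_s}S(u;\xi_\al)\,.
\end{equation}
It is therefore enough to study $\E{S(u;t)}$.

\subsubsection{}

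All our formulas have the shape
\begin{equation}\label{I}
\I[\Phi]=\sum_{j_1,\dots,j_s\ge1}\ \int_{[-\pi,\pi]^s}
\det\Big[\zeta_r^{\,j_q-j_r}\Big]_{r,q=1}^s\,\Phi(j,\zeta)\,
\frac{d\phi}{(2\pi)^s}\,,\quad \zeta_r=e^{\ii\phi_r}\,,
\end{equation}
and differ only in the function $\Phi$.

\begin{lem}\label{l1}
Let $\mu$ be a probability measure on $\R$ with finite exponential moments,
and let $p_k$ be a monic polynomial of degree $k$ for each $k\ge0$. Suppose
that for all real $t$
\begin{equation}\label{gen}
\sum_{k,l\ge0}\frac{z^kw^l}{k!\,l!}\int e^{tu}\,p_k(u)\,p_l(u)\,\mu(du)=
\exp\big(c_t+a_t(z+w)+b_t\,zw\big)\,,
\end{equation}
where $a_0=c_0=0$ and $b_0>0$. Then
\begin{equation}\label{ens}
\frac{\Delta(u_1,\dots,u_N)^2}{N!\,\prod_{k=0}^{N-1}k!\,b_0^k}\,
\mu(du_1)\cdots\mu(du_N)
\end{equation}
is a probability measure. With respect to it, for any $\rho>0$,
$$
\E{S(u;t)}=\I\left[\,\prod_{r=1}^s\one_{j_r\le N}\,
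e^{c_{t_r}+a_{t_r}\rho\zeta_r}
\left(\frac{b_{t_r}}{b_0}+\frac{a_{t_r}}{b_0\,\rho\,\zeta_r}\right)^{N-j_r}
\right]\,.
$$
\end{lem}

\noindent{\em Proof.}
Consider the $N\times N$ matrix
$$
M_t(k,l)=\frac1{l!\,b_0^l}\int e^{tu}\,p_k\,p_l\,d\mu\,,\quad 0\le k,l<N\,.
$$
By \eqref{gen}, $M_0$ is the identity matrix and $b_0^l\,M_t(k,l)$ is the
coefficient of $w^l$ in $e^{c_t+a_tw}(a_t+b_tw)^k$. Computing this coefficient
on the circle $w=\rho\zeta$ gives
\begin{equation}\label{M}
M_t(k,l)=(b_0\rho)^{k-l}\int_{-\pi}^{\pi}\zeta^{k-l}\,e^{c_t+a_t\rho\zeta}
\left(\frac{b_t}{b_0}+\frac{a_t}{b_0\,\rho\,\zeta}\right)^{k}\frac{d\phi}{2\pi}\,.
\end{equation}

Since $\Delta(u)=\pm\det[p_k(u_i)]$, expanding both determinants in $\Delta^2$
yields the Andr\'eief identity
$$
\frac1{N!}\int\Delta(u)^2\prod_{i=1}^N g(u_i)\,\mu(du_i)=
\det\left[\int g\,p_k\,p_l\,d\mu\right]_{0\le k,l<N}\,.
$$
For $g=1$ it shows that \eqref{ens} has mass $1$. For
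$g(u)=1+\sum_r\gamma_re^{t_ru}$ it becomes
$$
\Big\langle\prod_i g(u_i)\Big\rangle=\det\Big(1+\sum_r\gamma_rM_{t_r}\Big)\,.
$$
Take the coefficient of $\gamma_1\cdots\gamma_s$ on both sides. By linearity of
the determinant in each row,
$$
\E{S(u;t)}=\sum_{0\le k_1,\dots,k_s<N}
\det\big[M_{t_r}(k_r,k_q)\big]_{r,q=1}^s\,.
$$
Here we have dropped the condition that the $k_r$ be distinct, because
otherwise two columns coincide. Now insert \eqref{M}, with integration variable
$\phi_r$ in row $r$, and put $k_r=N-j_r$. The factors $(b_0\rho)^{k_r-k_q}$
amount to conjugation by a diagonal matrix and cancel. \done

\subsection{The Gaussian weight}

Let $\mu$ be the standard normal law, and define the Hermite polynomials by
$\sum_k p_k(u)\,z^k/k!=e^{zu-z^2/2}$. We have
$$
\int e^{tu}\,e^{zu-z^2/2}\,e^{wu-w^2/2}\,\mu(du)=
\exp\big(t^2/2+t(z+w)+zw\big)\,.
$$
The integral converges locally uniformly in $(z,w)\in\C^2$, so it may be
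expanded termwise. Thus \eqref{gen} holds with $c_t=t^2/2$, $a_t=t$, $b_t=1$.
For $N=n$ the measure \eqref{ens} is the eigenvalue law \eqref{gue}. Choosing
$\rho=\sqrt n$ and $t_r=\sqrt n\,\tau_r$ in Lemma \ref{l1}, we obtain

\begin{prop}\label{p1}
For all $n\ge1$ and $\tau_1,\dots,\tau_s>0$,
$$
\E{S(\sqrt n\,E;\tau)}=\I\left[\,\prod_{r=1}^s\one_{j_r\le n}\,
e^{n(\tau_r^2/2+\tau_r\zeta_r)}\left(1+\frac{\tau_r}{\zeta_r}\right)^{n-j_r}\right]\,.
$$
\end{prop}

\section{Random partitions}

\subsection{The Poisson weight}

\subsubsection{}

Now let $\mu$ be the Poisson law with mean $\beta>0$, and define the Charlier
polynomials by $\sum_k p_k(u)\,z^k/k!=e^{-\beta z}(1+z)^u$. Then
$$
\int e^{tu}\,e^{-\beta(z+w)}(1+z)^u(1+w)^u\,\mu(du)=
\exp\big(\beta(e^t-1)(1+z+w)+\beta e^tzw\big)\,,
$$
again locally uniformly. Thus \eqref{gen} holds with
\begin{equation}\label{abc}
c_t=a_t=\beta(e^t-1)\,,\quad b_t=\beta e^t\,.
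\end{equation}

\subsubsection{}

Under \eqref{ens}, the $u_i$ are distinct nonnegative integers. In decreasing
order they are the numbers $\la_i+N-i$, where $\la$ is a partition with at most
$N$ nonzero parts. Put $\beta=\theta/N$. By \eqref{frob}, the probability of
$\la$ equals
\begin{equation}\label{charlier}
e^{-\theta}\,\beta^{|\la|}\,\frac{\Delta(u)^2}{\prod_i u_i!\,(N-i)!}=
e^{-\theta}\,\frac{\theta^{|\la|}}{|\la|!}\,\Pl_{|\la|}(\la)\,W_N(\la)\,,
\end{equation}
where
$$
W_N(\la)=\prod_{i=1}^N\frac{(\la_i+N-i)!}{N^{\la_i}\,(N-i)!}=
\prod_{(i,j)\in\la}\left(1+\frac{j-i}{N}\right)\,.
$$
For fixed $\la$, clearly $W_N(\la)\to1$ as $N\to\infty$.

\subsection{An exact formula for fixed $n$}

\begin{prop}\label{p2}
For all $n\ge1$ and $\tau_1,\dots,\tau_s>0$, we have, with respect to $\Pl_n$,
\begin{multline}\label{exact}
\E{S\big((\la_i-i)_{i\ge1};\tau\big)}=\\
\I\left[\left(1+\frac1{\sqrt n}\sum_{r=1}^s(e^{\tau_r}-1)\,\zeta_r\right)^{n}\,
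\prod_{r=1}^s\exp\left(-\tau_rj_r+\sqrt n\,\frac{1-e^{-\tau_r}}{\zeta_r}\right)\right]\,.
\end{multline}
\end{prop}

\noindent{\em Proof.}
Take $N\ge n$. Apply Lemma \ref{l1} with \eqref{abc}, $t=\tau$, and
$\rho=N/\sqrt n$, and multiply both sides by $\exp(\theta-N\sum_r\tau_r)$.
In view of \eqref{charlier}, the result is
$$
\sum_{\la}\frac{\theta^{|\la|}}{|\la|!}\,\Pl_{|\la|}(\la)\,W_N(\la)\,
S\big((\la_i-i)_{i\le N};\tau\big)=\I\big[e^{\theta A_N}F_N\big]\,,
$$
where $\la$ runs over partitions with at most $N$ nonzero parts and
\begin{align*}
A_N&=1+\sum_r(e^{\tau_r}-1)\left(\frac1N+\frac{\zeta_r}{\sqrt n}\right)\,,\\
F_N&=\prod_r\one_{j_r\le N}\,e^{-\tau_rj_r}
\left(1+\frac{\sqrt n\,(1-e^{-\tau_r})}{N\zeta_r}\right)^{N-j_r}\,.
\end{align*}
This holds for all $\theta>0$, and neither $A_N$ nor $F_N$ depends on $\theta$.
Comparing the coefficients of $\theta^n/n!$ gives
$$
\sum_{|\la|=n}\Pl_n(\la)\,W_N(\la)\,S\big((\la_i-i)_{i\le N};\tau\big)=
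\I\big[(A_N)^n\,F_N\big]\,.
$$
Let $N\to\infty$ with $n$ fixed. The finite sum on the left tends to the
left-hand side of \eqref{exact}. On the right, $A_N$ is uniformly bounded and
$|F_N|\le\prod_re^{\sqrt n-\tau_rj_r}$, so we may pass to the limit inside
$\I$. \done

\subsection{Example: $s=1$}

For $s=1$ the determinant in \eqref{I} equals $1$ and the integral picks out a
constant term. Propositions \ref{p1} and \ref{p2} then read
\begin{align*}
\E{\tr e^{tH}}&=e^{t^2/2}\sum_{m\ge0}\binom{n}{m+1}\frac{t^{2m}}{m!}\,,\\
\Big\langle\sum_{i\ge1}e^{\tau(\la_i-i)}\Big\rangle&=
\frac1{e^\tau-1}\sum_{m\ge0}\binom nm\frac{(e^\tau+e^{-\tau}-2)^m}{m!}\,.
\end{align*}
The first identity is a form of the Harer--Zagier formula \cite{HZ}.

\section{Asymptotics}

\subsection{Main result}

\subsubsection{}

For $\eta>0$ and $\xi=(\xi_1,\dots,\xi_s)\in\R_{>0}^s$, define
\begin{align}
Q_\eta(v,v')&=\frac1{2\sqrt{\pi\eta}}\,
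\exp\left(\frac{\eta^3}{12}-\eta\,\frac{v+v'}2-\frac{(v-v')^2}{4\eta}\right)\,,
\notag\\
R(\xi)&=\int_{\R_{>0}^s}\det\big[Q_{\xi_r/2}(v_r,v_q)\big]_{r,q=1}^s\,dv\,.
\label{R}
\end{align}
Proposition \ref{p2} is about $\la_i-i$ rather than $\la_i$, so we introduce the
infinite decreasing sequence
$$
h_i=x_i-\frac{i}{2n^{1/6}}\,,\quad i=1,2,\dots\,.
$$

\begin{thm}\label{t3}
As $n\to\infty$, both $\E{S(y;\xi)}$ and $\E{S(h;\xi)}$ tend to $R(\xi)$.
\end{thm}

We prove this in Section \ref{s42}, after deducing Theorems \ref{t1} and
\ref{t2} from it. Both deductions use the following remark. If $u$ is
nonincreasing, then $m\,e^{\xi u_m/d}\le\hu(\xi/d)$ for any $m\ge1$ and
$\xi,d>0$, that is,
\begin{equation}\label{mono}
e^{\xi u_m}\le m^{-d}\,\hu(\xi/d)^d\,.
\end{equation}

\subsubsection{Proof of Theorem \ref{t1}}

By \eqref{blocks} and Theorem \ref{t3}, the expectations of
$\prod_r\hy(\xi_r)$ and of $\prod_r\hh(\xi_r)$ both tend to
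\begin{equation}\label{value}
\sum_{\al\in\Pi_s}R(\xi_\al)\,.
\end{equation}
In particular, $\hh(\xi)$ is bounded in $L^p$, uniformly in $n$, for each
$\xi>0$ and $p<\infty$. By H\"older's inequality, it remains to show that
$\hx(\xi)-\hh(\xi)\to0$ in every such $L^p$.

Let $m=\lceil n^{1/12}\rceil$ and $\delta=m/(2n^{1/6})$, so that $\delta\to0$.
For $i\le m$ we have $x_i\le h_i+\delta$, and for $i>m$ we have
$x_i\le x_m=h_m+\delta$. Hence \eqref{mono} with $d=13$ gives
$$
\hx(\xi)\le e^{\xi\delta}\Big(\hh(\xi)+n\,e^{\xi h_m}\Big)\le
e^{\xi\delta}\Big(\hh(\xi)+n^{-1/12}\,\hh(\xi/13)^{13}\Big)\,.
$$
In the other direction, $x_i\ge h_i$ for all $i$ and $x_i=-n^{1/3}$ for $i>n$,
so
$$
\hx(\xi)\ge\hh(\xi)-\sum_{i>n}e^{\xi h_i}\ge
\hh(\xi)-\frac{2n^{1/6}}{\xi}\,e^{-\xi n^{1/3}}\,.
$$
Both bounds differ from $\hh(\xi)$ by terms that tend to $0$ in $L^p$. \done

\subsubsection{Proof of Theorem \ref{t2}}

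Let $u^{(n)}$ be either $(x_1,\dots,x_n)$ or $(y_1,\dots,y_n)$, continued by
$-\infty,-\infty,\dots$. The space of nonincreasing sequences in
$[-\infty,\infty]$ is compact and metrizable. So it suffices to show that all
subsequential limits in distribution $u$ of $u^{(n)}$, for both models, have
the same law, and that their entries are finite almost surely.

First we find the moments of $u$. By Theorem \ref{t1}, $\hu^{(n)}(\xi)$ is
bounded in every $L^p$. Hence $u_1<\infty$ almost surely, and for fixed $m$ the
mixed moments of the sums $\sum_{i\le m}\exp(\xi u^{(n)}_i)$ converge, along the
subsequence, to those for $u$. By \eqref{mono},
$$
\sum_{i>m}e^{\xi u_i^{(n)}}\le e^{\xi u_m^{(n)}/2}\,\hu^{(n)}(\xi/2)
\le\frac1m\,\hu^{(n)}(\xi/2)^2\,,
$$
which is $O(1/m)$ in every $L^p$, uniformly in $n$. Letting $m\to\infty$, we see
that the mixed moments of $\hu$ are given by \eqref{value}. By \eqref{blocks}
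and induction on $s$, this means that
\begin{equation}\label{SR}
\E{S(u;\xi)}=R(\xi)\,,\quad \xi\in\R_{>0}^s\,.
\end{equation}

Next, these moments determine the law. Let $\sigma_s(B)$ be the expected number
of $s$-tuples of distinct indices with $(u_{i_1},\dots,u_{i_s})\in B\subset\R^s$.
By \eqref{SR}, the measure $\sigma_s$ has Laplace transform $R$ on $\R_{>0}^s$,
so it is the same for all limits $u$. The kernel $Q_\eta$ is positive definite,
being a Gaussian kernel multiplied by the same positive function of $v$ and of
$v'$. Hadamard's inequality therefore gives, for a number $\xi>0$,
\begin{equation}\label{had}
R(\underbrace{\xi,\dots,\xi}_{s})\le R(\xi)^s\,,\quad\text{where}\quad
R(\xi)=\sqrt{\frac2\pi}\;\frac{e^{\xi^3/96}}{\xi^{3/2}}\,.
\end{equation}
Let $\nu(a)=\#\{i:u_i>a\}$. Given $a_1,\dots,a_k\in\R$ and
$\kappa_1,\dots,\kappa_k\in(0,1]$, put $f(v)=\prod_{l:\,a_l<v}\kappa_l-1$. Then
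$|f(v)|\le Ce^v$ for some $C$, and
$$
\Big\langle\prod_{l=1}^k\kappa_l^{\nu(a_l)}\Big\rangle=
\Big\langle\prod_i\big(1+f(u_i)\big)\Big\rangle=
1+\sum_{s\ge1}\frac1{s!}\int f(v_1)\cdots f(v_s)\,\sigma_s(dv)\,.
$$
The expansion is legitimate because, by \eqref{had}, it is dominated by
$\sum_s(CR(1))^s/s!$. Thus $R$ determines the joint law of the $\nu(a_l)$.
Since $u_l>a$ is equivalent to $\nu(a)\ge l$, it determines the law of $u$.

Finally, by \eqref{had} the variable $\hu(\xi)$ has mean $R(\xi)$ and variance
$$
R(2\xi)+R(\xi,\xi)-R(\xi)^2\le R(2\xi)\,.
$$
As $\xi\to0$ we have $R(\xi)\to\infty$ and $R(2\xi)/R(\xi)^2\to0$, so
$\hu(\xi)\to\infty$ in probability. On the event $u_k=-\infty$, however,
$\hu(\xi)\le k\,e^{\xi u_1}$ stays bounded. This event therefore has probability
$0$. \done

\subsection{Proof of Theorem \ref{t3}}\label{s42}

\subsubsection{Scaling}

Let $\eps=n^{-1/3}$ for matrices and $\eps=n^{-1/6}$ for partitions. In both
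cases put $\eta_r=\xi_r/2$ and $\tau_r=\eps\eta_r$, and assume $n$ so large that
all $\tau_r<1$. Then
$$
\xi_ry_i=\tau_r\big(\sqrt n\,E_i-2\eps^{-3}\big)\,,\quad
\xi_rh_i=\tau_r\big(\la_i-i-2\eps^{-3}\big)\,.
$$
So each of the two expectations equals $\I[\Phi]$, where $\Phi$ is the function
from Proposition \ref{p1} or \ref{p2} multiplied by
$\exp(-2\eps^{-3}\sum_r\tau_r)$. Substitute
$$
j_r=\lceil v_r/\eps\rceil\,,\quad \phi_r=\eps\omega_r\,.
$$
The sum over $j$ becomes $\eps^{-s}\int dv$, while $d\phi=\eps^sd\omega$, and so
\begin{equation}\label{scaled}
\I[\Phi]=\int_{\R_{>0}^s}dv\int_{[-\pi/\eps,\,\pi/\eps]^s}
\det\Big[e^{\ii\eps(j_q-j_r)\omega_r}\Big]\,\Phi\,\frac{d\omega}{(2\pi)^s}\,.
\end{equation}
The determinant is at most $s!$ in absolute value and tends to
$\det[e^{\ii(v_q-v_r)\omega_r}]$. We claim that, for both models,
\begin{align}
\Phi&\to\prod_r\exp\Big(\tfrac13\eta_r^3+\ii\eta_r^2\omega_r-\eta_r\omega_r^2
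-\eta_rv_r\Big)\,,\label{lim}\\
|\Phi|&\le\prod_r\exp\Big(\eta_r^3-\eta_r\omega_r^2/\pi^2-\eta_rv_r/2\Big)\,.
\label{bound}
\end{align}
Here \eqref{lim} is for fixed $v$ and $\omega$, and \eqref{bound} holds on the
whole domain of integration. In checking \eqref{bound} we shall use
$\tau_rj_r\ge\eta_rv_r$ and, for $0<\tau<1$ and $|\phi|\le\pi$, the inequalities
\begin{equation}\label{elem}
\log(1+\tau)\ge\frac\tau2\,,\quad 1-e^{-\tau}\ge\frac\tau2\,,\quad
2\sinh\tau-2\tau\le\tau^3\,,\quad 1-\cos\phi\ge\frac{2\phi^2}{\pi^2}\,.
\end{equation}

\subsubsection{Matrices}

Here $n=\eps^{-3}$ and $\Phi$ is a product of $s$ factors. With the index $r$
omitted, each of them is
$$
\one_{j\le n}\,\exp\Big(\eps^{-3}\big(\tfrac12\tau^2+\tau\zeta-2\tau\big)\Big)\,
(1+\tau/\zeta)^{n-j}\,.
$$
For fixed $v$ and $\omega$, we have $j\le n$ eventually,
$(1+\tau/\zeta)^{-j}\to e^{-\eta v}$, and
\begin{align*}
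\tfrac12\tau^2+\tau\zeta-2\tau+\log(1+\tau/\zeta)
&=\tfrac13\tau^3\zeta^{-3}+\tfrac12\tau^2(1-\zeta^{-2})-2\tau(1-\cos\phi)+O(\eps^4)\\
&=\eps^3\big(\tfrac13\eta^3+\ii\eta^2\omega-\eta\omega^2\big)+O(\eps^4)\,.
\end{align*}
This proves \eqref{lim}. Since $|1+\tau/\zeta|\le1+\tau$ and
$\log(1+\tau)\le\tau-\frac12\tau^2+\frac13\tau^3$, the absolute value of the
factor is at most
$$
(1+\tau)^{-j}\exp\Big(\eps^{-3}\big(\tfrac13\tau^3-\tau(1-\cos\phi)\big)\Big)\,.
$$
Together with \eqref{elem}, this gives \eqref{bound}.

\subsubsection{Partitions}

Here $\sqrt n=\eps^{-3}$. With $B=\sum_r(e^{\tau_r}-1)\zeta_r=O(\eps)$, we have
$$
\Phi=(1+\eps^3B)^{n}\prod_r
\exp\Big(-\tau_rj_r+\eps^{-3}\big((1-e^{-\tau_r})\zeta_r^{-1}-2\tau_r\big)\Big)\,.
$$
Because $n\log(1+\eps^3B)=\eps^{-3}B+O(\eps^2)$, the first factor may be replaced
in the limit by $\exp(\eps^{-3}B)$. Then $\Phi$ splits into a product over $r$.
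For fixed $v$ and $\omega$ we have $\tau j\to\eta v$, and the expression
multiplying $\eps^{-3}$ is
\begin{align*}
(e^\tau-1)\zeta+(1-e^{-\tau})\zeta^{-1}-2\tau
&=2\sinh(\tau+\ii\phi)-2\sinh(\ii\phi)-2\tau\\
&=\tfrac13\big((\tau+\ii\phi)^3-(\ii\phi)^3\big)+O(\eps^5)\\
&=\eps^3\big(\tfrac13\eta^3+\ii\eta^2\omega-\eta\omega^2\big)+O(\eps^5)\,.
\end{align*}
This proves \eqref{lim}. Since
$|1+\eps^3B|^n\le\exp\big(\eps^{-3}\sum_r(e^{\tau_r}-1)\big)$, we also have
$$
|\Phi|\le\prod_r\exp\Big(-\tau_rj_r+\eps^{-3}
\big(2\sinh\tau_r-2\tau_r-(1-e^{-\tau_r})(1-\cos\phi_r)\big)\Big)\,.
$$
Together with \eqref{elem}, this gives \eqref{bound}.

\subsubsection{The common limit}

By \eqref{lim} and \eqref{bound}, dominated convergence applies to
\eqref{scaled} and gives the same limit for both models. In that limit the
variable $\omega_r$ occurs only in row $r$ of the determinant and in the $r$th
factor of \eqref{lim}. We may thus integrate row by row, using
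$$
\int_{\R}\exp\Big(\ii(v'-v)\omega+\tfrac13\eta^3+\ii\eta^2\omega-\eta\omega^2
-\eta v\Big)\,\frac{d\omega}{2\pi}=Q_\eta(v,v')\,.
$$
The outcome is \eqref{R}. This proves Theorem \ref{t3}, and with it Theorems
\ref{t1} and \ref{t2}. \done

\end{document}
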